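\documentclass{amsart}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Conjugate Planar Harmonics]{Conjugate Pairs of Planar Harmonic Polynomials of Type B}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_1,\ldots,T_N$ be the Dunkl operators of the hyperoctahedral group. In 1999 Dunkl gave an explicit basis for the polynomials annihilated by $\sum_i T_i^2$ and by $T_3,\ldots,T_N$, together with the action of $T_1$ and $T_2$ on this basis. We give a short proof of his theorem which quotes only the commutativity of the $T_i$. The polynomials are constructed in conjugate pairs, as solutions of a Cauchy--Riemann equation. This equation takes the same form in every even degree, so all six of Dunkl's families come from one first-order recurrence.
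\end{abstract}

\maketitle

\section{Introduction}

The real and imaginary parts of $(x_1+\mathrm{i}x_2)^d$ span the ordinary harmonic polynomials of degree $d$ that depend only on $x_1$ and $x_2$. Their analogues for the differential-difference operators of type $B$ on $\mathbf{R}^N$ were determined by Dunkl \cite{D4}. They involve all $N$ variables and fall into six families with hypergeometric coefficients, linked by eight formulas for the action of $T_1$ and $T_2$.

The proof in \cite{D4} builds a symbolic calculus on the theory of the $p$-basis \cite{D2,D3}. It derives eight identities for generating functions and converts them into eight relations among basis polynomials. The coefficients, which were found by computer experiment, are then checked against these relations in eight cases, three of which are written out. The same calculus was later applied in type $A$ \cite{D5}. We know of no other proof.

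Here we treat the two harmonics of each even degree together. One is symmetric and the other skew-symmetric in $x_1,x_2$, so the single equation $T_1f=T_2g$ makes both harmonic, and their common derivative as well. A logarithmic differentiation gives the two sides of this equation. They have the same form in all even degrees, apart from the values of two parameters. One comparison of coefficients therefore produces all six families and four of the eight formulas. The other four follow from a dimension count and one lowest coefficient.

Several ingredients come from earlier work. The generating functions and their factorization in the variables $tz,t/z$ are from \cite{D4}, where the symmetry in $x_1,x_2$ is also used. The kernel $K$ below generates part of the $p$-basis of \cite{D2}, and the passage to squared variables is from \cite{D3}. Proposition \ref{ker} is a compact form of identities in \cite{D4}; we prove it directly, by dividing by the kernel as Sahi does in \cite{S}. Cauchy--Riemann equations for dihedral groups appear in \cite{D1}. In \cite{D5} constants are also found from a lowest coefficient, and monogenic polynomials are deduced from harmonics already constructed. Our contribution is to start from the first-order equation and to reduce all its cases to one.

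\section{Overview of Results}

Fix $N\geq2$ and $k,k_1\geq0$. Let $\sigma_i$ change the sign of $x_i$, let $\sigma_{ij}$ interchange $x_i$ and $x_j$, and let $\tau_{ij}=\sigma_i\sigma_j\sigma_{ij}$. Put
\[
T_i=\frac{\partial}{\partial x_i}+k_1\frac{1-\sigma_i}{x_i}
+k\sum_{j\neq i}\left\{\frac{1-\sigma_{ij}}{x_i-x_j}+\frac{1-\tau_{ij}}{x_i+x_j}\right\},
\qquad \Delta_B=\sum_{i=1}^N T_i^2 .
\]
The one result we quote is that $T_iT_j=T_jT_i$ on polynomials \cite{D1}. From the definition, conjugation by $\sigma_{12}$ interchanges $T_1$ and $T_2$, conjugation by $\sigma_2$ changes the sign of $T_2$, and each fixes the remaining $T_i$.

Call a polynomial \emph{planar} if it is annihilated by $T_i$ for all $i>2$. Let $\mathcal{H}_d$ be the space of planar polynomials $h$, homogeneous of degree $d$, with $\Delta_Bh=0$. We write
\[
y_i=x_i^2,\qquad \alpha=(N-1)k+k_1+\tfrac12,\qquad \beta=Nk+1 .
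\]
Note that $\alpha>k$ and $\beta>k$. All series are formal power series in $t$.

\begin{definition}[\cite{D4}]\label{gen}
Let $Q_i=1-2sty_i+t^2y_i^2$, $G=\prod_{i=1}^N Q_i^{-k}$, and
\[
F_0=\frac{1-st(y_1+y_2)+t^2y_1y_2}{Q_1Q_2}\,G,\qquad
F_1=\frac{t(y_1-y_2)}{Q_1Q_2}\,G .
\]
With $g_0=F_0+sF_1$ and $g_1=-F_1$, define $\phi_{m,j}$ and $\psi_{m,j}$ by
\[
F_0+F_1=\sum_{m,j}\phi_{m,j}s^jt^m,\qquad
x_1(g_0+g_1)=\sum_{m,j}\psi_{m,j}s^jt^m .
\]
\end{definition}

These polynomials are homogeneous of degrees $2m$ and $2m+1$ in $x$, and vanish unless $0\leq j\leq m$. The substitution $(s,t)\mapsto(-s,-t)$ fixes $F_0,g_0$ and negates $F_1,g_1$. Hence $F_0,g_0$ supply the terms with $m+j$ even and $F_1,g_1$ those with $m+j$ odd. In particular
\begin{equation}\label{sym}
\sigma_{12}\phi_{m,2j}=(-1)^m\phi_{m,2j}.
\end{equation}

\subsection{The harmonic polynomials}

Write $(a)_j=a(a+1)\cdots(a+j-1)$. For parameters $p,q>k$ and $j\geq0$ let
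\begin{equation}\label{abc}
a_j=\frac{(p+q-k)_j(\frac12)_j}{(p+1)_j(q)_j},\qquad
b_j=\frac{q}{q+j}\,a_j,\qquad
c_j=\frac{j+\frac12}{q+j}\,a_j .
\end{equation}
To each $m\geq0$ we attach a pair $(p,q)$ and two polynomials of degree $2m+2$. For $m=2n$ take $(p,q)=(\alpha+n,\beta+n)$ and
\[
h_{4n+1,1}=x_1x_2\sum_j a_j\phi_{2n,2j},\qquad
h_{4n+2,0}=\sum_j b_j\phi_{2n+1,2j}.
\]
For $m=2n+1$ take $(p,q)=(\beta+n,\alpha+n+1)$ and
\[
h_{4n+4,0}=\sum_j a_j\phi_{2n+2,2j},\qquad
h_{4n+3,1}=x_1x_2\sum_j b_j\phi_{2n+1,2j}.
\]
In both cases put
\[
h_{2m+1,0}=\sum_j\left(a_j\psi_{m,2j}+c_j\psi_{m,2j+1}\right),\qquad
h_{2m,1}=\sigma_{12}h_{2m+1,0}.
\]
Finally let $h_{0,0}=1$ and $h_{-1,1}=0$. Substituting the values of $p$ and $q$ gives exactly the polynomials of \cite[\S2.1]{D4}, with the same normalization.

\subsection{The basis and the action of $T_i$}

\begin{theorem}[Dunkl]\label{main}
For every $d\geq1$ the polynomials $h_{d,0}$ and $h_{d-1,1}$ form a basis of $\mathcal{H}_d$. For $n\geq0$ the polynomials of even degree satisfy
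\begin{equation}\label{even}
\begin{aligned}
T_1h_{4n+2,0}&=2(\beta+n)h_{4n+1,0},\\
T_2h_{4n+1,1}&=2(\alpha-k+n)h_{4n+1,0},\\
T_1h_{4n+4,0}&=2(\beta-k+n)h_{4n+3,0},\\
T_2h_{4n+3,1}&=-2(\alpha+n+1)h_{4n+3,0},
\end{aligned}
\end{equation}
and those of odd degree satisfy
\begin{equation}\label{odd}
\begin{aligned}
T_1h_{4n+1,0}&=2(\alpha+n)h_{4n,0},\\
T_2h_{4n+1,0}&=2(\beta-k+n-1)h_{4n-1,1},\\
T_1h_{4n+3,0}&=-2(\alpha-k+n)h_{4n+2,0},\\
T_2h_{4n+3,0}&=2(\beta+n)h_{4n+1,1}.
\end{aligned}
\end{equation}
\end{theorem}

Since the $T_i$ are homogeneous, this describes all planar harmonic polynomials.

\section{Kernel Calculus}

Introduce a variable $z$ and put
\[
s=\tfrac12(z+z^{-1}),\quad r=\tfrac12(z-z^{-1}),\quad u=tz,\quad v=t/z,\quad
\theta=\tfrac12\Bigl(t\frac{\partial}{\partial t}+z\frac{\partial}{\partial z}\Bigr).
\]
Thus $\theta u=u$ and $\theta v=0$. With $U_i=(1-uy_i)^{-1}$ and $V_i=(1-vy_i)^{-1}$ we have $Q_i^{-1}=U_iV_i$. Define
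\[
K=U_1V_2G,\qquad K^*=U_2V_1G .
\]
Both $\sigma_{12}$ and $z\mapsto z^{-1}$ interchange $K$ and $K^*$. Expanding the numerator of $K=(1-vy_1)(1-uy_2)G/(Q_1Q_2)$ gives
\begin{equation}\label{split}
K=F_0+rF_1=g_0+z^{-1}g_1,\qquad K^*=F_0-rF_1=g_0+zg_1 .
\end{equation}

\begin{proposition}\label{ker}
The polynomials $\phi_{m,j}$, $\psi_{m,j}$ and $x_1x_2\phi_{m,j}$ are planar, and
\begin{align}
T_1K&=2x_1t\left[(\beta-\tfrac12+\theta)(g_1+zg_0)-kg_1\right],\label{K1}\\
T_2(x_1x_2K^*)&=2x_1\left[(\alpha+\theta)(g_0+zg_1)-kg_0\right],\label{K2}\\
T_1(x_1K)&=2\left[(\alpha+\theta)K-kz^{-1}g_1\right].\label{K3}
\end{align}
\end{proposition}

\begin{proof}
On a function with equal parities in $x_i$ and $x_j$, the expression in braces in $T_i$ acts as $2(x_i-x_i\sigma_{ij})/(y_i-y_j)$. For opposite parities it acts as $2(x_i-x_j\sigma_{ij})/(y_i-y_j)$. So if
\[
\widehat T_i=\frac{\partial}{\partial y_i}+k\sum_{j\neq i}\frac{1-\sigma_{ij}}{y_i-y_j},
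\]
then for any function $f$ of $y$ and any $e\in\{1,x_1,x_1x_2\}$,
\begin{equation}\label{red}
\begin{aligned}
T_i(ef)&=2x_ie\,\widehat T_if\qquad(i>2),\\
T_1f&=2x_1\widehat T_1f,\\
T_1(x_1f)&=2\widehat T_1(y_1f)+(2k_1-1)f,\\
T_1(x_1x_2f)&=x_2\bigl(T_1(x_1f)-2k\sigma_{12}f\bigr).
\end{aligned}
\end{equation}
The series $G$ is symmetric, and
\[
\frac{\partial G}{\partial y_i}=k(uU_i+vV_i)G,\qquad
\frac{U_i-U_j}{y_i-y_j}=uU_iU_j,\qquad
\frac{V_i-V_j}{y_i-y_j}=vV_iV_j .
\]
For $i>2$ this gives $\widehat T_iK/K=k(uU_i+vV_i)-kuU_i-kvV_i=0$. Hence $T_i$ annihilates $eK$, and also $eK^*$, by $z\mapsto z^{-1}$. By (\ref{split}) it annihilates $eF_0$ and $eF_1$, which proves planarity.

The same rules, together with $\theta U_j=U_j(U_j-1)$, give $\widehat T_1(V_2G)=kuK$ and
\begin{align*}
\frac{\widehat T_1K}{K}&=(k+1)uU_1+kvV_1+k(u-v)U_2V_1+ku\sum_{j>2}U_j,\\
\frac{u(\beta+\theta)K}{K}&=(k+1)uU_1+kuU_2+ku\sum_{j>2}U_j .
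\end{align*}
The difference of the right sides is $kuv(y_1-y_2)U_2V_1=-ktg_1/K$. Therefore
\[
\widehat T_1K=u(\beta+\theta)K-ktg_1 .
\]
This gives (\ref{K1}), because $z\theta K=(\theta-\frac12)(zK)$ and $zK=g_1+zg_0$.

Next, $uy_1K=K-V_2G$, so $\widehat T_1(y_1K)=(\beta-k+\theta)K-kz^{-1}g_1$. Since $\beta-k+k_1-\frac12=\alpha$, the third line of (\ref{red}) gives (\ref{K3}). The fourth line then gives
\[
T_1(x_1x_2K)=2x_2\left[(\alpha+\theta)K-k(K^*+z^{-1}g_1)\right].
\]
Applying $\sigma_{12}$ turns $K^*+z^{-1}g_1$ into $K-z^{-1}g_1=g_0$ and yields (\ref{K2}).
\end{proof}

\section{Properties of the harmonic polynomials}

\subsection{Conjugate pairs}\label{pairs}

We first prove (\ref{even}) and harmonicity.

\begin{lemma}\label{CR}
Let $f,g$ be planar polynomials, one symmetric and the other skew-symmetric under $\sigma_{12}$. If $T_1f=T_2g$, then $f$, $g$ and $T_1f$ are annihilated by $\Delta_B$.
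\end{lemma}

\begin{proof}
Applying $\sigma_{12}$ gives $T_2f=-T_1g$. Hence $\Delta_Bf=T_1T_2g-T_2T_1g=0$, and in the same way $\Delta_Bg=0$. Finally, $T_1$ commutes with $\Delta_B$.
\end{proof}

Let $K_l$ and $K_l^*$ be the coefficients of $t^l$ in $K$ and $K^*$, and let $\delta=z\,\partial/\partial z$. Fix $m$, with its pair $(p,q)$, and put
\begin{gather*}
E=\sum_j\psi_{m,2j}s^{2j},\qquad O=\sum_j\psi_{m,2j+1}s^{2j+1},\\
X=(2p+\delta)(E+zO)-2kE,\qquad Y=(2q-1+\delta)(O+zE)-2kO .
\end{gather*}
The coefficient of $t^m$ in $(x_1g_0,x_1g_1)$ is $(E,O)$ for even $m$ and $(O,E)$ for odd $m$, and $2\theta$ acts on it as $m+\delta$. So (\ref{K1}) and (\ref{K2}) say that
\begin{equation}\label{XY}
\begin{aligned}
T_1K_{m+1}&=Y,\quad& T_2(x_1x_2K_m^*)&=X\quad&&(m\text{ even}),\\
T_1K_{m+1}&=X,\quad& T_2(x_1x_2K_m^*)&=Y\quad&&(m\text{ odd}).
\end{aligned}
\end{equation}

The elements $s^j$ and $rs^j$, $j\geq0$, form a basis of $\mathbf{R}[z,z^{-1}]$. Define a linear functional $\lambda$ on this space by
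\[
\lambda(s^{2j})=a_j,\qquad \lambda(rs^{2j})=b_j,\qquad
\lambda(s^{2j+1})=\lambda(rs^{2j+1})=0 .
\]
It acts only on $z$, so it commutes with the $T_i$. By (\ref{split}),
\begin{equation}\label{lamK}
\lambda K_{2l}=\lambda K_{2l}^*=\sum_ja_j\phi_{2l,2j},\qquad
\lambda K_{2l+1}=-\lambda K_{2l+1}^*=\sum_jb_j\phi_{2l+1,2j}.
\end{equation}
From $z=s+r$, $\delta s^j=jrs^{j-1}$ and $\delta(zs^j)=(j+1)zs^j-js^{j-1}$ we read off
\[
\begin{array}{c|cccc}
f&s^{2j}&zs^{2j+1}&zs^{2j}&s^{2j+1}\\ \hline
\lambda f&a_j&a_{j+1}&b_j&0\\
\lambda\delta f&0&(2j+2)a_{j+1}-(2j+1)a_j&(2j+1)b_j&(2j+1)b_j
\end{array}
\]
and therefore
\begin{equation}\label{lamXY}
\begin{aligned}
\tfrac12\lambda X&=\sum_j\Bigl[(p-k)a_j\psi_{m,2j}
+\bigl((p+j+1)a_{j+1}-(j+\tfrac12)a_j\bigr)\psi_{m,2j+1}\Bigr],\\
\tfrac12\lambda Y&=\sum_j\Bigl[(q+j)b_j\psi_{m,2j}+(j+\tfrac12)b_j\psi_{m,2j+1}\Bigr].
\end{aligned}
\end{equation}
By (\ref{abc}) we have $(q+j)b_j=qa_j$, $(j+\frac12)b_j=qc_j$, and
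\[
(p+j+1)a_{j+1}-(j+\tfrac12)a_j=(p+q-k+j)c_j-(q+j)c_j=(p-k)c_j .
\]
Thus
\[
\lambda X=2(p-k)h_{2m+1,0},\qquad \lambda Y=2q\,h_{2m+1,0}.
\]
In view of (\ref{lamK}), applying $\lambda$ to the four equations (\ref{XY}) gives the four equations (\ref{even}).

The constants in (\ref{even}) are nonzero. The polynomials $h_{2m+2,0}$ and $h_{2m+1,1}$ are planar by Proposition \ref{ker}, and have opposite symmetry by (\ref{sym}). So Lemma \ref{CR} applies to suitable nonzero multiples of them. It shows that $h_{2m+2,0}$, $h_{2m+1,1}$ and $h_{2m+1,0}$ are planar harmonics, and then so is $h_{2m,1}=\sigma_{12}h_{2m+1,0}$.

\subsection{Completeness}

\begin{lemma}\label{ind}
The polynomials $\psi_{m,0},\ldots,\psi_{m,m}$ are linearly independent.
\end{lemma}

\begin{proof}
Let $w_i$ be the coefficient of $u^iv^{m-i}$ in $K$. By (\ref{split}), each $x_1w_i$ lies in the span of the $\psi_{m,j}$, so it is enough to show that $w_0,\ldots,w_m$ are independent. At $y_3=\cdots=y_N=0$,
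\[
K=\sum_{i,j\geq0}(uy_1)^i(vy_2)^j\cdot
\exp\Bigl(k\sum_{l\geq1}\frac{(u^l+v^l)(y_1^l+y_2^l)}{l}\Bigr).
\]
This expands as a nonnegative combination of products $f(u,v)f(y_1,y_2)$, with $f$ real and homogeneous. Each product with $\deg f=m$ contributes a positive semidefinite matrix to the matrix of the $w_i$ in the monomials $y_1^jy_2^{m-j}$. The constant term of the exponential contributes the identity. The sum is therefore invertible.
\end{proof}

Since $a_0=1$, it follows that $h_{2m+1,0}$ and $h_{2m,1}$ are nonzero. By (\ref{even}), so are $h_{2m+2,0}$ and $h_{2m+1,1}$. As $h_{d,0}$ is even in $x_2$ and $h_{d-1,1}$ is odd, these two elements of $\mathcal{H}_d$ are independent.

The bound $\dim\mathcal{H}_d\leq2$ comes from the standard identity
\[
\sum_ix_iT_i=\sum_ix_i\frac{\partial}{\partial x_i}+k_1\sum_i(1-\sigma_i)
+k\sum_{i<j}(2-\sigma_{ij}-\tau_{ij}),
\]
which is immediate from the definition of $T_i$. If the monomials are taken to be orthonormal, the reflections are orthogonal involutions, so this operator is positive definite in each positive degree. Thus a homogeneous $h$ of degree $d\geq1$ is determined by $T_1h,\ldots,T_Nh$, and inductively by the numbers $T_{i_1}\cdots T_{i_d}h$. For $h\in\mathcal{H}_d$, commutativity shows that each of these numbers is $0$, $\pm T_1^dh$ or $\pm T_1^{d-1}T_2h$. So $\dim\mathcal{H}_d\leq2$, and the basis statement is proved.

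\subsection{The action of $T_i$ in odd degree}

Let $m=2n+\varepsilon$ with $\varepsilon\in\{0,1\}$. By the basis statement and parity in $x_2$, there are constants $\mu,\nu$ with
\[
T_1h_{2m+1,0}=\mu h_{2m,0},\qquad T_2h_{2m+1,0}=\nu h_{2m-1,1}.
\]
To find $\mu$ we work modulo the span of $\psi_{m,1},\ldots,\psi_{m,m}$. By (\ref{split}), $x_1K_m=\sum_j\psi_{m,j}\chi_j$, where $\chi_j$ is $s^j$ or $z^{-1}s^j$ according as $m+j$ is even or odd. The $\chi_j$ are linearly independent, and $\chi_0=z^{-\varepsilon}$. The coefficient of $t^m$ in (\ref{K3}), multiplied by $x_1$, reads
\[
\sum_j(x_1T_1\psi_{m,j})\chi_j\equiv(2\alpha+m-\varepsilon-2k\varepsilon)\psi_{m,0}\chi_0 .
\]
Hence $x_1T_1\psi_{m,j}\equiv0$ for $j>0$, and $x_1T_1h_{2m+1,0}\equiv2(\alpha+n-k\varepsilon)\psi_{m,0}$. On the other hand, $F_0=g_0+sg_1$ and $F_1=-g_1$ give $x_1h_{2m,0}\equiv(-1)^\varepsilon\psi_{m,0}$. By Lemma \ref{ind},
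\[
\mu=2(-1)^\varepsilon(\alpha+n-k\varepsilon)\neq0 .
\]

For $m=0$ the value of $\nu$ is immaterial. For $m\geq1$, (\ref{even}) shows that $T_2h_{2m-1,1}=-\mu h_{2m-1,0}$, so
\[
0=\Delta_Bh_{2m+1,0}=\mu\left(T_1h_{2m,0}-\nu h_{2m-1,0}\right).
\]
Thus $\nu$ is the constant already found for $T_1h_{2m,0}$ in (\ref{even}). This proves (\ref{odd}) and completes the proof of Theorem \ref{main}. \qed

\section{Discussion}

\subsection{Origin of the coefficients}

The numbers (\ref{abc}) need not be known in advance, since (\ref{lamXY}) holds for arbitrary values $a_j,b_j$ of $\lambda$. Normalize $a_0=b_0=1$. By Lemma \ref{ind}, the Cauchy--Riemann condition that $\lambda X$ and $\lambda Y$ be proportional forces
\[
b_j=\frac{q}{q+j}\,a_j,\qquad
a_{j+1}=\frac{(p+q-k+j)(j+\frac12)}{(p+j+1)(q+j)}\,a_j
\]
for all the coefficients that occur. The dependence on the degree modulo $4$ enters through $(p,q)$, which runs over the consecutive pairs of the sequence $\alpha,\beta,\alpha+1,\beta+1,\ldots$.

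\subsection{Scope}

The theorem is proved here for all $k,k_1\geq0$, which includes the positive parameters of \cite{D4}. Planarity, harmonicity, (\ref{even}) and (\ref{odd}) are rational identities in $k$ and $k_1$, so they persist for complex parameters at which the coefficients are defined. In \cite{D4} the theorem is then combined with classical hypergeometric identities to compute special values and norms. Those applications carry over unchanged and are not repeated here.

\end{document}
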